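# Band-resolved critical disorders in the three-dimensional extended Lieb lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, band by band, the disorder scale on which the 3D extended Lieb lattice $\mathcal L_3(n)$ localizes when every site carries box disorder of width $W$. The scale is $(4-E^2+n^{-2})/\sqrt n$ for $|E|<2$ and $5^{-n/2}$ for $|E|\ge2$. We prove that above a fixed multiple of this scale the infinite lattice is dynamically localized, with a decay rate independent of $n$. We also prove a matching lower bound at the centre of every dispersive band, for each sufficiently large sample size. The finite-size critical disorder thus has exact order $j^2n^{-5/2}$ in the $j$th inner band and $5^{-n/2}$ in the two outer bands. The outer bands reduce to a cubic Anderson model up to an exponentially small error. We do not prove that the infinite lattice has extended states.

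## I. Introduction

Lattices with flat bands support compactly localized states next to ordinary Bloch waves, and disorder mixes the two [1]. The standard example is the Lieb lattice [2]. Its 3D extension $\mathcal L_3(n)$ has a chain of $n$ sites on each bond of the cubic lattice. It has $n$ flat and $n+1$ dispersive bands.

Liu, Mao, Zhong and Römer [3] computed the phase diagrams of $\mathcal L_3(n)$ for $n=1,2,3$ by the transfer-matrix method. At $E=0$ they found $W_c\approx8.6$, $5.96$ and $4.79$, with exponents $\nu$ compatible with that of the cubic lattice. For $n=2,3$ the extended region splits into separate parts. A later paper [4] went to smaller $W$ and asked how the critical disorder behaves as $n\to\infty$. Disorder on the cube sites alone was studied in Ref. [5]. These results are numerical and concern small $n$.

On the rigorous side, the fractional-moment method [6–8] gives localization on graphs of bounded degree at strong disorder [9,10]. On trees with increasingly long one-dimensional stretches it does so at any disorder [11]. For the cubic lattice at weak disorder, recent preprints give absolutely continuous spectrum [12] and finite-volume delocalization [13]. They do not cover $\mathcal L_3(n)$, where eliminating the chains produces random hopping.

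In the present work we treat all $n$ and all energies. We show that localization is governed by the scale

$$
h_n(E)=\begin{cases}(4-E^2+n^{-2})/\sqrt n,&|E|<2,\\[2pt] 5^{-n/2},&|E|\ge2.\end{cases}\tag{1}
$$

This is not the scale suggested by localization along the chains. The perturbative 1D localization length $24(4-E^2)/W^2$ drops to $n$ only at $W\sim\sqrt{(4-E^2)/n}$. Near $|E|=2$ this overestimates (1) by a factor of order $n$. There the lattice localizes because the cube sites reflect almost perfectly.

## II. Models and Method

### A. Decimation of the lattices $\mathcal L_3(n)$

We use the Hamiltonian

$$
H=\sum_u\epsilon_u|u\rangle\langle u|-\sum_{\langle uv\rangle}\big(|u\rangle\langle v|+|v\rangle\langle u|\big),
$$

with independent $\epsilon_u$ uniform in $[-W/2,W/2]$. Finite samples have $M^3$ cells and periodic boundaries, with $M\ge4$ even. Cube sites are denoted $x,y$, and $|x-y|$ is their graph distance in the cubic lattice. A chain site is given the position of a nearest cube site. The constants $c,C>0$ do not depend on $n,M,E,W$ unless indicated.

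Let $H_0$ be the clean operator on the infinite lattice. The spectrum of $H$, in finite or infinite volume, lies in

$$
\mathcal S=\sigma(H_0)+[-W/2,W/2].
$$

The lattice is bipartite and the disorder is symmetric, so it suffices to treat $E\le0$. We write $E=-2\cos k$, with $0\le k\le\pi/2$ or $k=i\kappa$. We also set $L=n+1$ and $u_j=\sin(jk)/\sin k$. At fixed real $E$, all random matrices inverted below are almost surely invertible, since their determinants are nonzero rational functions of the site energies.

Label the sites of a chain $e$ by $1,\dots,n$ and the adjoining cube sites by $0$ and $n+1$. On the chain,

$$
\psi_{j+1}+\psi_{j-1}=(\epsilon_j-E)\psi_j .\tag{2}
$$

Let $P,P',P''$ be the determinants of $H-E$ restricted to the sites $1,\dots,n$, to $1,\dots,n-1$ and to $2,\dots,n$, respectively. The matrix

$$
g_e=\frac1P\begin{pmatrix}P''&1\\1&P'\end{pmatrix}
$$

maps $(\psi_0,\psi_{n+1})$ to $(\psi_1,\psi_n)$. By the Schur complement formula, the Green function $(H-E)^{-1}$ between cube sites is $G=K^{-1}$, where

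$$
K=\operatorname{diag}(\epsilon_x-E)-\sum_eg_e\tag{3}
$$

and $g_e$ acts on the two ends of $e$.

For $n\ge2$ we also need the matrix $g^N_e$ that maps $(\psi_0-\psi_1,\psi_{n+1}-\psi_n)$ to $(\psi_1,\psi_n)$. It is the corner block of the chain resolvent with $\epsilon_1$ and $\epsilon_n$ lowered by 1, so it is symmetric. The definitions give

$$
(g_e-1)^{-1}=-(1+g_e^N).\tag{4}
$$

### B. Finite-size criteria

We measure the extent of the Green function in a sample by its radius $R_M$, defined by

$$
R_M^2=\frac{\sum_y|y|^2|G(0,y)|^2}{\sum_y|G(0,y)|^2}.
$$

The ratio $R_M/M$ takes the place of the reduced localization length of Ref. [3].

Fix $s=1/32$ and define two quantities that involve only one chain:

$$
\tau_1=\sup_{\sigma\in\mathbb R}\mathbb E\big|(\epsilon_{n+1}-\sigma)P-P'\big|^{-s},\qquad
\tau_2=\sup_\Gamma\mathbb E\big\|(\Gamma+g^N)^{-1}\big\|^s .
$$

Here $\Gamma$ runs over the real symmetric $2\times2$ matrices. We often use the elementary bound

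$$
\sup_\sigma\mathbb E|\epsilon-\sigma|^{-s}\le CW^{-s}.\tag{5}
$$

**Lemma 1.** *Suppose that either (a) $\tau_1\le1/100$, or (b) $n\ge2$, $|E+2|\le1/4$, $W\le1/4$ and $\tau_2\le1/100$. Then*

$$
\mathbb E|G(x,y)|^s\le C(1+W^{-s})e^{-|x-y|},\qquad \mathbb E R_M^{s/2}\le C .\tag{6}
$$

*Proof.* (a) This is the self-avoiding-walk expansion of Refs. [9,10], with a whole chain as one step. For a set $S$ of cube sites with $y\notin S$, let $G^S$ be the inverse of $K$ restricted to the complement of $S$. For a chain $e$ leading from $S$ to a site $x\notin S$, put $f^S_e=P_e^{-1}G^S(x,y)$.

The Schur formula gives $G^S(x,x)=(\epsilon_x-\sigma-P_e'/P_e)^{-1}$, where $\sigma$ depends neither on $\epsilon_x$ nor on the chain $e$. For $x\ne y$ it also gives

$$
f^S_e=\frac{1}{(\epsilon_x-\sigma)P_e-P'_e}\sum_{e'}f_{e'}^{S\cup\{x\}} .
$$

The sum runs over the at most five chains from $x$ to sites outside $S$. For $x=y$ it is replaced by 1. The sum does not depend on $\epsilon_x$ or on the chain $e$. Averaging over these first, and using induction on the number of sites outside $S$, we get

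$$
\mathbb E|f_e^S|^s\le\tau_1(5\tau_1)^{|x-y|}.
$$

For $y\ne0$ we have $G(0,y)/G(0,0)=\sum_{e\ni0}f_e^{\{0\}}$. This ratio is independent of $\epsilon_0$, and its $s$th moment is at most $e^{-|y|}$. Applying (5) to $G(0,0)$ gives the first bound in (6). The second follows from $R_M\le\sum_y|y|\,|G(0,y)/G(0,0)|$.

(b) We use a multiple-scattering expansion, in the spirit of Ref. [7], about perfectly reflecting cube sites. Write

$$
K=D-\sum_er_e,\qquad r_e=g_e-1,\qquad D_x=\epsilon_x-E-6 .
$$

Then $1\le|D_x|\le5$. For a set $S$ of chains, now let $G^S=(D-\sum_{e\notin S}r_e)^{-1}$. For $e\notin S$, let $\Gamma$ be the block of $G^{S\cup\{e\}}$ on the two ends of $e$. The resolvent identity and (4) give, on these two sites,

$$
r_eG^S(\cdot,y)=-(1+\Gamma+g_e^N)^{-1}G^{S\cup\{e\}}(\cdot,y).
$$

Neither $\Gamma$ nor $G^{S\cup\{e\}}$ depends on the chain $e$. Insert this identity in $D_xG^S(x,y)=\delta_{xy}+\sum_{e\ni x,\,e\notin S}(r_eG^S)(x,y)$ and average each term over its own chain. We obtain

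$$
\mathbb E|G^S(x,y)|^s\le\delta_{xy}+\tau_2\sum_{e\ni x,\,e\notin S}\ \sum_{x'\in e}\mathbb E|G^{S\cup\{e\}}(x',y)|^s,
$$

where $x'$ runs over the two ends of $e$. There are at most 12 terms. Induction on the number of chains outside $S$ yields $\mathbb E|G^S(x,y)|^s\le2e^{-|x-y|}$.

Finally, $1=(KG)(0,0)\le\|K\delta_0\|\,\|G\delta_0\|$, so that

$$
R_M\le\|K\delta_0\|\sum_y|y|\,|G(0,y)| .
$$

By (4), $\mathbb E\|K\delta_0\|^s\le5^s+6\tau_2$. The Cauchy–Schwarz inequality now bounds $\mathbb ER_M^{s/2}$. ∎

The main technical step is the following estimate, which is proved in the Appendix.

**Lemma 2.** *Put $\vartheta=|E+2|^{1/2}$. Let $m$ be an integer with $2\le m\le n/2$, let $\ell=\min(m,1/\vartheta)$, and let $B\ge1$. Assume*

$$
-B\le E\le0,\qquad W\ell^2\le B,\qquad W\sqrt m\,\ell\le B,\qquad m\vartheta\le B\ \text{ if }E<-2 .\tag{7}
$$

*Then*

$$
\tau_1\le C_B\big[1+(W\sqrt m)^{-2s}\big]e^{-c\min(W^2,1)n},\qquad
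\tau_2\le C_B\big(W\sqrt m\,\ell^2\big)^{-s}.\tag{8}
$$

## III. Results

### A. Dispersion for $\mathcal L_3(n)$

At $W=0$ we have $P=u_L$ and $P'=P''=u_n=u_L\cos k-\cos Lk$. Let $\mathcal A$ be the adjacency matrix of the cubic lattice. The clean version of (3) is

$$
u_LK_0=6F-\mathcal A,\qquad F(E)=\cos Lk-\tfrac23u_L\cos k .\tag{9}
$$

The flat bands lie at $k=j\pi/L$, $j=1,\dots,n$, where $u_L=0$. The dispersive bands form the set $|F|\le1$.

Let $n\ge3$. Since

$$
F+1=2\cos^2(Lk/2)\big[1-\tfrac23\cot k\,\tan(Lk/2)\big]
$$

and $\tan(Lk/2)\ge(L/2)\tan k$, we have $F<-1$ for $0\le k<\pi/L$. For $k=i\kappa$, the condition $|F|\le1$ reads

$$
\tfrac23\tanh(L\kappa/2)\le\tanh\kappa\le\tfrac23\coth(L\kappa/2).
$$

As $L\ge4$, the left inequality forces $\tanh^2\kappa\ge1/3$. Hence $\tanh\kappa=2/3+O(e^{-L\kappa})$. The only spectrum of $H_0$ below $-2\cos(\pi/L)$ is therefore an *outer band*, in which

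$$
\kappa=\tfrac12\ln5+O(5^{-n/2}),\qquad E=E_*+O(5^{-n/2}),\qquad E_*=-6/\sqrt5 .\tag{10}
$$

There is a mirror band at positive energy.

The function $F$ is a polynomial of degree $n+1$ in $E$, and it equals $(-1)^j$ at the $j$th flat band. So one *inner band* lies between each pair of consecutive flat bands. Each of the $n+1$ dispersive bands contains an interval on which $|F|\le1/6$. We call this its *central window*.

### B. Phase diagrams

**Theorem 1.** *There is a constant $C_1$ such that the following hold for every $n\ge1$.*

1. *If $E\in\mathcal S$ and $W\ge C_1h_n(E)$, then $\mathbb ER_M^{1/64}\le C$ for all $M$.*
2. *If $W\ge C_1h_n(E)$ throughout an open interval $I$, then on the infinite lattice*

$$
\mathbb E\sup_t\big|\langle u|e^{-itH}\chi_I(H)|v\rangle\big|\le C_{n,W}\,e^{-|u-v|/6}
$$

*for all sites $u,v$. The spectrum in $I$ is almost surely pure point.*

*Proof.* We verify a hypothesis of Lemma 1 in each of five regions. The constants are chosen in this order: $W_1$ large, $\delta\le1/4$ small, $n_0$ large, $C_1$ large.

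*(i) Strong disorder, $W\ge W_1$.* The quantity $(\epsilon_{n+1}-\sigma)P-P'$ is the determinant of a tridiagonal matrix of size $L$. It is a product of $L$ pivots, the $j$th being $\epsilon_j$ minus a function of the earlier energies. By (5), $\tau_1\le(CW^{-s})^L\le1/100$ for large $W_1$. For large $C_1$ this region covers every $n<n_0$. From now on $n\ge n_0$.

*(ii) The edge of the chain band, $|E+2|\le\delta$ and $W\le\delta$.* We show that $\gamma=W\sqrt m\,\ell^2$ is large for a choice of $m$ that satisfies (7) with $B=3$.

If $E\le-2$, then $E$ is farther than $W/2$ from the outer band. Since $E\in\mathcal S$, we must have $E\ge-2\cos(\pi/L)-W/2$. Hence $W\ge2\vartheta^2$ and $W\ge cn^{-2}$ in this case.

Suppose first that $W\ge\vartheta^2$. Take $m=\min(\lfloor n/2\rfloor,\lfloor W^{-1/2}\rfloor)$. Then $m\vartheta\le1$, so $\ell=m$ and (7) holds. Moreover

$$
\gamma=Wm^{5/2}\ge c\min(Wn^{5/2},W^{-1/4}).
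$$

Here $Wn^{5/2}\ge C_1$ if $E>-2$, and $Wn^{5/2}\ge c\sqrt n$ if $E\le-2$.

Suppose next that $W<\vartheta^2$, so that $E>-2$. Take

$$
m=\min\big(\lfloor n/2\rfloor,\lfloor\vartheta^2/W^2\rfloor\big).\tag{11}
$$

Then (7) holds because $\ell\le1/\vartheta$. If the second entry is the minimum, then $\ell=1/\vartheta$ and $\gamma\ge c/\vartheta$. Otherwise

$$
\gamma\ge\frac{cW\sqrt n}{\vartheta^2+n^{-2}}\ge\frac{cW}{h_n(E)}\ge cC_1 .
$$

In every case $\gamma\ge c\min(C_1,\sqrt{n_0},\delta^{-1/4})$. By (8), $\tau_2\le1/100$ for our choice of constants.

*(iii) The interior, $-2+\delta<E\le0$ and $W\le\delta$.* The choice (11) again satisfies (7) with $B=3$. We have $W\sqrt n\ge C_1\delta$, and $W\sqrt m$ is bounded below by a constant that depends only on $\delta$. So $\tau_1\le C_\delta\exp(-cC_1^2\delta^2)\le1/100$ for large $C_1$.

*(iv) The outer band, $E<-2-\delta$ and $W\le\delta$.* Since $E\in\mathcal S$, Eq. (10) gives $|E-E_*|\le W/2+C5^{-n/2}$. Define $\kappa'$ by $2\cosh\kappa'=|E|-W/2$. The determinant is monotone on positive matrices, so

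$$
P\ge\frac{\sinh L\kappa'}{\sinh\kappa'}\ge e^{n\kappa'}\ge c\,5^{n/2}e^{-CnW}.
$$

By (5), $\tau_1\le C(W5^{n/2}e^{-CnW})^{-s}$. For $W\le1/n$ the expression in parentheses is at least $cC_1$. For $1/n\le W\le\delta$ it is at least $2^n/n$, provided $\delta$ is small. In both cases $\tau_1\le1/100$.

*(v) Intermediate disorder, $\delta<W<W_1$.* Energies in $\mathcal S$ are bounded here. So (7) holds with $m=2$ and a constant $B$ that depends only on $W_1$. Then $\tau_1\le C_{\delta,W_1}e^{-c\delta^2n}\le1/100$ for large $n_0$.

Lemma 1 now gives (6), and hence the first statement.

For the second statement, take sites $u,v$ that are not on the same chain. By the Schur formula, $(H-E)^{-1}(u,v)$ is a sum of at most four terms. Each is an element of $G$ multiplied by at most two elements of chain resolvents. Every resolvent element has $s$th moment at most $CW^{-s}$ [6]. Hölder's inequality and (6) give, for all $u,v$ and with $q=s/3$,

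$$
\mathbb E|(H-E)^{-1}(u,v)|^q\le C_We^{-|u-v|/3},\qquad E\in I\cap\mathcal S .
$$

We then use the eigenfunction-correlator bound of Refs. [7,8,14]. On a finite graph with independent site energies of bounded, compactly supported density, for $0<q<1$ and a bounded interval $J$,

$$
\mathbb E\sum_{E_\alpha\in J}|\psi_\alpha(u)\psi_\alpha(v)|\le C'\Big(\int_J\mathbb E|(H-E)^{-1}(u,v)|^q\,dE\Big)^{1/(2-q)} .
$$

The constant $C'$ depends only on $q$ and the density. We apply this to the finitely many intervals that make up $I\cap\mathcal S$. The resulting bound is uniform in $M$. It passes to the infinite lattice by strong resolvent convergence, and the RAGE theorem gives pure point spectrum [8,14]. ∎

Theorem 1 confines the extended phase to a parabola. Once $W\ge C_15^{-n/2}$, extended states can occur only where

$$
|E|\le2\quad\text{and}\quad E^2\le4+n^{-2}-W\sqrt n/C_1 .
$$

### C. Finite-size critical disorders

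We next show that the scale (1) cannot be lowered in any band.

**Theorem 2.** *There are constants $c_0,c_1,M_0>0$ such that, for $n\ge3$, $M\ge M_0$ and $E$ in any central window,*

$$
\mathbb P(R_M\ge c_0M)\ge1-9M^3\exp\Big[-c_1\Big(\frac{h_n(E)}{MW}\Big)^2\Big].\tag{12}
$$

*Proof.* Put $\eta=W/h_n(E)$ and $p=c_1/(M\eta)^2$. We may assume $p\ge2$, since otherwise (12) is trivial. Thus $\eta\le\sqrt{c_1}/M$.

*Step 1.* We show that, with the probability stated in (12),

$$
u_LK=6F-\mathcal A+\mathcal V,\qquad\|\mathcal V\|\le1/M .\tag{13}
$$

In the outer band, $E$ lies at a fixed distance from the chain spectra. So $\|K-K_0\|\le CW$ for every realization. By (10), $u_L\le C5^{n/2}$, and (13) follows for small $c_1$.

In an inner band $k\ge\pi/L$, so $h_n\le C\sin^2k/\sqrt n$. If $|u_L|\le1/2$, then $|F|\ge\sqrt3/2-1/3>1/6$. Hence $|u_L|>1/2$ in the window. Also $|u_L\cos k|\le7/4$ and $|u_L\sin k|\le1$ there. It follows that $|u_L|\le3$ and $|u_n|\le3$.

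The determinant $P$ is multilinear in the site energies. The coefficient of $\prod_{j\in S}\epsilon_j$ is a product of $|S|+1$ numbers $u_i$, each of modulus at most $1/\sin k$. Bonami's inequality [15] states that, for independent fair signs $\sigma_j$ and $p\ge2$,

$$
\Big\|\sum_Sf_S\prod_{j\in S}\sigma_j\Big\|_p^2\le\sum_S(p-1)^{|S|}f_S^2 .
$$

Applying it conditionally on the moduli $|\epsilon_j|$ gives

$$
\|P-u_L\|_p^2\le\frac{(1+pW^2/\sin^2k)^n-1}{\sin^2k}\le Cp\eta^2=\frac{Cc_1}{M^2}.
$$

The same bound holds for $P'-u_n$ and $P''-u_n$. By Markov's inequality, each of these $9M^3$ differences is at most $C\sqrt{c_1}/M$, except with probability $e^{-p}$. Since also $W\le C\eta$, we obtain (13) for small $c_1$.

*Step 2.* The rest is deterministic. It adapts the frequency-concentration argument of Schlag, Shubin and Wolff [16]. Let $\omega(\mathbf q)=2\sum_i\cos q_i-6F$ on the $M^3$ allowed momenta. Let $Q_\Delta$ project onto the shell $|\omega|\le\Delta$, where $1/M\le\Delta\le1/2$.

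On this shell $|\sum_i\cos q_i|\le3/4$, so $|\cos q_i|\le0.95$ for at least one $i$. Split the shell into three parts accordingly. In part $i$, at most $C\Delta M$ values of $q_i$ occur for given values of the other two components.

This has two consequences. First, the shell has at most $C\Delta M^3$ points, and a dyadic summation gives

$$
\|(1-Q_\Delta)\,\omega^{-1}\delta_0\|^2\le C/\Delta .\tag{14}
$$

Second, a unit vector with momenta in part $i$ has weight at most $C\Delta$ on any plane $y_i=\text{const}$. This follows from Cauchy–Schwarz in $q_i$ and Parseval's identity in the other components. Hence

$$
\|1_{|y|\le\rho}\,Q_\Delta\|^2\le C(\rho+1)\Delta .\tag{15}
$$

Conversely, whenever $|\cos q_2|,|\cos q_3|\le1/4$, some allowed $q_1$ gives $|\omega|\le2\pi/M$. Therefore $\|Q_{2\pi/M}\delta_0\|^2\ge c/M$.

The column $\phi=G\delta_0$ satisfies $(\mathcal V-\omega)\phi=u_L\delta_0$. Applying $Q_{2\pi/M}$ to this equation gives $|u_L|\le CM^{-1/2}\|\phi\|$. Now take $\Delta=b/M$, with $b$ a large constant and $M_0\ge2b$. By (14),

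$$
\|(1-Q_\Delta)\phi\|\le\frac{\|\phi\|}{M\Delta}+\frac{C|u_L|}{\sqrt\Delta}\le\Big(\frac1b+\frac C{\sqrt b}\Big)\|\phi\|\le\frac{\|\phi\|}4 .
$$

Choose $\rho=cM$ with $c$ so small, and $M_0$ so large, that the right side of (15) is at most $1/16$. Then at most a quarter of $\|\phi\|^2$ lies in $|y|\le\rho$. Thus $R_M^2\ge3\rho^2/4$. ∎

Define the finite-size critical disorder by

$$
W_c(E;n,M)=\sup\{W:\ \mathbb P(R_M\ge c_0M)\ge1/2\}.
$$

Theorem 2 bounds it from below. Theorem 1 and Markov's inequality bound it from above, after $M_0$ is enlarged.

**Corollary.** *For $n\ge3$, $M\ge M_0$ and $E$ in the central window of any dispersive band,*

$$
\frac{c}{M\sqrt{\ln M}}\,h_n(E)\le W_c(E;n,M)\le C_1h_n(E).\tag{16}
$$

At fixed $M$, this determines $W_c$ up to factors that depend neither on $n$ nor on the band. The orders are listed in Table I.

| Band | Position | Order of $W_c$ |
|---|---|---|
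| outer | $\lvert E\rvert\approx6/\sqrt5$ | $5^{-n/2}$ |
| first inner | $2-\lvert E\rvert\approx\pi^2/n^2$ | $n^{-5/2}$ |
| $j$th inner, $j\le n/2$ | $j\pi/L<k<(j+1)\pi/L$ | $j^2n^{-5/2}$ |
| inner, at fixed energy | $\lvert E\rvert<2$ | $(4-E^2)\,n^{-1/2}$ |

TABLE I. Finite-size critical disorders in the central windows, from Eq. (16).

### D. Critical properties of the outer bands

In the outer bands the effective model can be identified. Let $d(u,x)$ be the graph distance in $\mathcal L_3(n)$, and put

$$
v_x=\sum_{u:\ d(u,x)\le n/2}5^{-d(u,x)}\epsilon_u .
$$

Different cube sites $x$ involve disjoint sets of sites $u$. So the $v_x$ are independent and identically distributed.

**Theorem 3.** *Fix $B>0$, and let $W\le B\,5^{-n/2}$ and $|E-E_*|\le B\,5^{-n/2}$. For $n$ large depending on $B$, for every $M$ and for every realization,*

$$
\big\|u_LK-\big(-\mathcal A+u_L\operatorname{diag}(v_x)+6F\big)\big\|\le C_B\,n\,5^{-n/2}.
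$$

*Moreover $u_L=\tfrac54\,5^{n/2}\,[1+O(n5^{-n/2})]$.*

*Proof.* Here $\kappa=\frac12\ln5+O(5^{-n/2})$, which gives the formula for $u_L$. The clean chain resolvent $g^0$ is bounded. Uniformly in $j$, it satisfies

$$
g^0(1,j)=u_{L-j}/u_L=5^{-j/2}+O(5^{-n/2}).
$$

For $a,b\in\{1,n\}$, the corner elements of the disordered chain resolvent are

$$
g^0(a,b)-\sum_jg^0(a,j)\,\epsilon_j\,g^0(j,b)+O(W^2).
$$

For $a=b=1$ the sum is $\sum_{j\le n/2}5^{-j}\epsilon_j+O(nW5^{-n/2})$, and likewise at the other end. For $a\ne b$ it is $O(nW5^{-n/2})$. Insert these expressions in (3) and multiply by $u_L$. The claim follows from (9) and $u_LW=O(1)$. ∎

Throughout its critical scale, the outer band is thus described by the cubic Anderson model at energy $-6F(E)$ with site energies $\frac545^{n/2}v_x$. The error is exponentially small in $n$, uniformly in the sample size.

## IV. Conclusions

The dispersive bands of $\mathcal L_3(n)$ localize on widely different disorder scales. The two outer bands go first, at a disorder that is exponentially small in $n$. The inner bands follow from the edges inwards, between $W\sim n^{-5/2}$ and $W\sim n^{-1/2}$.

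These scales have a simple interpretation. An inner band has width of order $\sin^2k/n$, and its states average the disorder over about $n$ sites, which reduces $W$ to $W/\sqrt n$. Equating the two gives the first line of (1). States in an outer band are bound to the cube sites, so no comparable averaging occurs. In the first inner band, localization has already set in when the 1D localization length is still of order $n^2$ chain lengths.

The upper bound in (16) holds for the infinite lattice. The lower bound weakens with $M$, so it does not establish a metallic phase. That would need an extension of Ref. [12] to random hopping. Theorem 3 supports the universality of $\nu$ found in Ref. [3], but does not prove it, because the error does not vanish at fixed $n$. Finally, our constants are not optimized and do not refine the numerical values of $W_c$ for $n=1,2,3$.

## Appendix: Estimates for a single chain

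We prove Lemma 2 in four steps.

### 1. Growth of the transfer matrix

Let $\mathbf T$ map $(\psi_1,\psi_0)$ to $(\psi_{n+1},\psi_n)$, and put $w=\min(W,1)$. We claim that, for every real $E$,

$$
\mathbb E\|\mathbf T\|^{-1}\le Ce^{-cw^2n}.\tag{A1}
$$

The argument is that of Kunz and Souillard [17], made quantitative by the uncertainty principle as in Ref. [18]. On $L^2(\mathbb R)$ define

$$
(Uf)(z)=|z|^{-1}f(-E-1/z),\qquad(\mathcal Cf)(z)=\mathbb Ef(z+\epsilon).
$$

The operator $U$ is unitary and $\mathcal C$ is a contraction. The ratios $z_j=\psi_{j+1}/\psi_j$ obey $z_j=\epsilon_j-E-1/z_{j-1}$. For $f(z)=(1+z^2)^{-1/2}$ and $(\psi_0,\psi_1)=(1,z)$, this gives

$$
[(U\mathcal C)^nf](z)=\mathbb E(\psi_n^2+\psi_{n+1}^2)^{-1/2}\ge f(z)\,\mathbb E\|\mathbf T\|^{-1}.
$$

It therefore suffices to show $\|\mathcal CU\mathcal C\|\le1-cw^2$.

Let $Q$ project onto frequencies of modulus at most $1/12$. For an interval $I$ of length 2, the Hilbert–Schmidt norm gives $\|1_IQ\|^2\le1/(6\pi)$. Since $U=1_{[-1,1]}U+U1_{[-E-1,-E+1]}$, we get $\|QUQ\|\le1/2$. The Fourier multiplier of $\mathcal C$ is $\sin(W\xi/2)/(W\xi/2)$, so

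$$
\|\mathcal Cf\|^2\le\|f\|^2-cw^2\|(1-Q)f\|^2 .
$$

Let $\|f\|=1$. If $\|(1-Q)f\|\ge1/8$, this inequality gives the required bound. Otherwise $\tilde f=U\mathcal Cf$ has $\|Q\tilde f\|\le5/8$. The same inequality then gives $\|\mathcal C\tilde f\|^2\le1-cw^2(1-25/64)$. This proves (A1).

### 2. Replacing disorder by absorption

Averaging over Cauchy disorder is equivalent to adding absorption [19]. We derive an inequality of this kind for box disorder. It uses a collective shift of many variables, a device also used for random band matrices [20].

On the first $m$ and the last $m$ sites of the chain, write $\epsilon_j=Wa_j/2$. Put

$$
\varphi_\lambda(a)=\frac{a+\lambda}{1+\lambda a},\qquad\lambda_0=\frac1{2\sqrt m},\qquad\zeta_j=\frac W2\,\varphi_{-i\lambda_0}(a_j).
$$

The other sites keep their real energies. Let $\Phi$ be a rational function of the site energies. Assume it is analytic, with $\operatorname{Im}\Phi\ge0$, whenever these $2m$ energies have negative imaginary parts. We claim

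$$
\mathbb E|\Phi(\epsilon)|^{1/8}\le C\big(\mathbb E|\Phi(\zeta)|^{1/4}\big)^{1/2}.\tag{A2}
$$

For real $|\lambda|\le\lambda_0$, the map $\varphi_\lambda$ is a bijection of $(-1,1)$, and

$$
\mathbb E\,\varphi_\lambda'(a)^2=\frac{1+\lambda^2/3}{1-\lambda^2}\le1+2\lambda^2 .
$$

Let $\Phi_\lambda$ be $\Phi$ with each $a_j$ replaced by $\varphi_\lambda(a_j)$. A change of variables and Cauchy–Schwarz give

$$
\big(\mathbb E|\Phi|^{1/8}\big)^2\le(1+2\lambda_0^2)^{2m}\,\mathbb E|\Phi_\lambda|^{1/4}\le3\,\mathbb E|\Phi_\lambda|^{1/4}.
$$

Average this over $\lambda\in[-\lambda_0,\lambda_0]$. The uniform density on this interval is at most $\pi$ times the Poisson kernel of the point $-i\lambda_0$. Moreover,

$$
\operatorname{Im}\varphi_\lambda(a)=\frac{(1-a^2)\operatorname{Im}\lambda}{|1+\lambda a|^2}.
$$

So $\operatorname{Re}(-i\Phi_\lambda)^{1/4}$ is harmonic in the lower half plane, where it is at least $\cos(\pi/8)|\Phi_\lambda|^{1/4}$. The Poisson integral of the boundary values of a nonnegative harmonic function is at most its interior value. This is Kolmogorov's argument, and it proves (A2).

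By polarization, (A2) also holds for the norm of a symmetric $2\times2$ matrix function with nonnegative imaginary part.

Put $b_j=1-a_j^2$. The $\zeta_j$ are independent, and $\operatorname{Re}\zeta_j$ is odd in $a_j$. Direct calculation gives

$$
|\zeta_j|\le\frac W2,\qquad|\mathbb E\zeta_j|\le\frac W{4\sqrt m},\qquad\beta_j:=-\operatorname{Im}\zeta_j\ge\frac{Wb_j}{5\sqrt m}.\tag{A3}
$$

### 3. A lower bound on the absorbed flux

Assume (7). In the rest of the Appendix constants may depend on $B$, except for the rate in (A1). In particular $\ell\ge c$. We claim that every solution of (2) with the energies $\zeta_j$ satisfies

$$
\sum_{j=1}^m\beta_j|\psi_j|^2\ge ZW\sqrt m\,\big(|\psi_0|^2+\ell^2|\psi_1-\psi_0|^2\big).\tag{A4}
$$

Here $Z>0$ is random, does not depend on the solution, and has $\mathbb EZ^{-1/4}\le C$.

Put $X_j=(\psi_j,\ \ell(\psi_{j+1}-\psi_j))^{\mathsf T}$ and $\mu=E+2$. Then $X_j=(1+\ell\zeta_jN)S_0X_{j-1}$, where

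$$
N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad S_0=\begin{pmatrix}1&1/\ell\\-\ell\mu&1-\mu\end{pmatrix}.
$$

We have $S_0^j=\cos jk+u_j(S_0-\cos k)$, and $|\mu|\le\ell^{-2}$ gives $\|S_0-\cos k\|\le C/\ell$. For $|j|\le m$ we also have $|\cos jk|\le C$ and $|u_j|\le C\ell$. For $E<-2$ these two bounds use $m\vartheta\le B$. Hence $\|S_0^j\|\le C$ for $|j|\le m$.

Let $T_j$ map $X_0$ to $X_j$, and put $Y_j=S_0^{-j}T_j$. Then $Y_j=(1+\ell\zeta_jS_0^{-j}NS_0^j)Y_{j-1}$. By independence and (A3),

$$
\mathbb E\|Y_j\|_{\rm HS}^2\le\big(1+C\ell W/\sqrt m+C\ell^2W^2\big)\,\mathbb E\|Y_{j-1}\|^2_{\rm HS}.
$$

Since $W\sqrt m\,\ell\le B$, this gives $\mathbb E\|T_j\|^2\le C$ for $j\le m$. Also $\det T_j=1$, so $|X_j|\ge|X_0|/\|T_j\|$.

Next we recover $X_i$ from two values of $\psi$. Because $W\ell^2\le B$, each one-step matrix is $1+O(1/\ell)$. For $r\le\ell$ it follows that

$$
\psi_{i+r}-\psi_i=(r/\ell)\big[X_i^{(2)}+O(r/\ell)\,|X_i|\big],
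$$

where $X_i^{(2)}$ is the second component. For $r=1$ this holds with no error term. Take $r=\max(1,\lfloor c\ell\rfloor)$ with $c$ small, so that $r\le m/2$. Then

$$
|X_i|^2\le C\big(|\psi_i|^2+|\psi_{i+r}|^2\big),\qquad1\le i\le m/2 .
$$

Summing over $i$ and using (A3) gives (A4) with

$$
Z=\frac c{\lfloor m/2\rfloor}\sum_{i=1}^{\lfloor m/2\rfloor}\frac{\min(b_i,b_{i+r})}{\|T_i\|^2}.
$$

Finally, Jensen's inequality and Cauchy–Schwarz bound $\mathbb EZ^{-1/4}$, because $\mathbb Eb_i^{-1/2}$ and $\mathbb E\|T_i\|$ are bounded.

The mirror image of (A4) holds at the other end of the chain. From now on $Z$ denotes the smaller of the two variables.

### 4. Proof of Lemma 2

For complex site energies with imaginary parts $-\beta_j\le0$, multiply (2) by $\bar\psi_j$ and sum over $j$. This gives

$$
\sum_{j=1}^n\beta_j|\psi_j|^2=\operatorname{Im}(\bar\psi_0\psi_1)+\operatorname{Im}(\bar\psi_{n+1}\psi_n).\tag{A5}
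$$

If $\beta_1,\beta_2>0$, the left side is positive for every nonzero solution. The two boundary matrices used below therefore exist in the domain required for (A2), and they have positive imaginary part there.

*The bound on $\tau_2$.* With $\chi=(\psi_0-\psi_1,\psi_{n+1}-\psi_n)$, the right side of (A5) equals $\operatorname{Im}(\chi^*g^N\chi)$. At the energies $\zeta_j$, Eq. (A4) gives $\operatorname{Im}g^N\ge ZW\sqrt m\,\ell^2$. Hence, for every real symmetric $\Gamma$,

$$
\|(\Gamma+g^N)^{-1}\|\le(ZW\sqrt m\,\ell^2)^{-1}.
$$

Applying (A2) to $-(\Gamma+g^N)^{-1}$ gives, at the real energies,

$$
\mathbb E\|(\Gamma+g^N)^{-1}\|^{1/8}\le C(W\sqrt m\,\ell^2)^{-1/8}.
$$

Jensen's inequality now yields the second bound in (8).

*The bound on $\tau_1$.* Fix $\alpha=\epsilon_{n+1}-\sigma$ and rotate the data at the right end:

$$
\begin{pmatrix}\rho_1\\\rho_2\end{pmatrix}=\frac1{\sqrt{1+\alpha^2}}\begin{pmatrix}\alpha&-1\\1&\alpha\end{pmatrix}\begin{pmatrix}\psi_{n+1}\\\psi_n\end{pmatrix}=\begin{pmatrix}t_{11}&t_{12}\\t_{21}&t_{22}\end{pmatrix}\begin{pmatrix}\psi_1\\\psi_0\end{pmatrix}.
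$$

The matrix $(t_{ij})$ has determinant 1 and norm $\|\mathbf T\|$. Its first entry is $t_{11}=(\alpha P-P')/\sqrt{1+\alpha^2}$. The map from $\chi=(\psi_0,\rho_1)$ to $(\psi_1,\rho_2)$ is

$$
g^\alpha=\frac1{t_{11}}\begin{pmatrix}-t_{12}&1\\1&t_{21}\end{pmatrix}.
$$

Since $\operatorname{Im}(\bar\rho_1\rho_2)=\operatorname{Im}(\bar\psi_{n+1}\psi_n)$, the right side of (A5) equals $\operatorname{Im}(\chi^*g^\alpha\chi)$. At the energies $\zeta_j$, Eq. (A4) then gives

$$
|\chi|\,|g^\alpha\chi|\ge cZW\sqrt m\,|g^\alpha\chi|^2 .
$$

So $\|g^\alpha\|\le C/(ZW\sqrt m)$ there. By (A2), at the real energies and uniformly in $\alpha$,

$$
\mathbb E\|g^\alpha\|^{1/8}\le C(W\sqrt m)^{-1/8}.\tag{A6}
$$

Using $t_{22}=(1+t_{12}t_{21})/t_{11}$, we find $\|\mathbf T\|/|t_{11}|\le2(1+\|g^\alpha\|)^2$. Therefore

$$
|\alpha P-P'|^{-1}\le|t_{11}|^{-1}\le2(1+\|g^\alpha\|)^2\,\|\mathbf T\|^{-1}.
$$

Raise this to the power $s$ and apply Cauchy–Schwarz. Since $4s=1/8$, Eqs. (A1) and (A6) give the first bound in (8). ∎
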